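\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rems}{Remarks}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\ov}{\overline}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\epsilon}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title[The symplectic double centraliser theorem]{An elementary proof of the symplectic double centraliser theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of R.\ Tange's double centraliser theorem for the symplectic group acting on $\bigoplus_{r=0}^s\otimes^rV$ over an arbitrary infinite field, and of the description of the symplectic ideal behind it. One half of the theorem follows from a basis of the coordinate ring of the group that consists of ordinary monomials in the matrix entries. The other half, the first fundamental theorem of invariant theory, is proved by Gaussian elimination. No straightening law, character formula or theory of tilting modules is used.
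\end{abstract}

\maketitle

\section*{Introduction}
Let $k$ be an infinite field of any characteristic, let $m$ and $s$ be positive integers and put $n=2m$. The symplectic group $\Sp_n=\Sp_n(k)$ acts on $V=k^n$, hence on $T^{\le s}(V)=\bigoplus_{r=0}^s\ot^rV$. The linear span of its image in $\End_k(T^{\le s}(V))$ is called its {\it enveloping algebra}. A version $\mf B_{\le s}(n)$ of the Brauer algebra acts on the same space by permuting, contracting and inserting tensor factors. The double centraliser theorem \cite[Thm.~3]{T1} says that the enveloping algebra and the image of $\mf B_{\le s}(n)$ are each other's centralisers, and that $\mf B_{\le s}(n)$ acts faithfully precisely when $m\ge s$.

In characteristic zero, where one can use semisimplicity, the double centraliser property goes back to Brauer \cite{Br} and Weyl \cite{Wey}. Tange's proof for arbitrary $k$ rests on degree bounds for generators of the ideal of $\Sp_n$. He obtains these from the bideterminant bases of Oehms \cite{Oe} and De Concini \cite{DeC}, whose sizes are compared by means of the irreducible representations of $\Sp_n(\mb C)$. He also needs the two fundamental theorems of De Concini and Procesi \cite{DeCP}. Oehms' results are likewise used by Dipper, Doty and Hu \cite{DDH}, who treat $\ot^sV$, and symplectic straightening is developed further in \cite{T2}. A different route is due to Hu and Xiao \cite{HX}, who prove the double centraliser property for faithful tilting modules over quasi-hereditary algebras with a simple preserving duality. To apply their result one has to know that the symplectic Schur algebra is such an algebra and that tensor space is a tilting module, and the centraliser still has to be identified.

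The proof in this note needs none of these results. In Section~\ref{s.ideal} we obtain the degree bounds by working with monomials instead of bideterminants. One identity in an exterior algebra shows that certain monomials span, and the rearrangement inequality shows that they are independent. In Section~\ref{s.invariants} we show that the first basis tensor on which an invariant form is nonzero has a special shape, and that every tensor of this shape already occurs for a combination of the obvious invariants. The theorem is deduced in Section~\ref{s.double}. Several ingredients adapt earlier ideas, which are credited in the remarks that close the first two sections. The references serve for attribution and are not needed to check the proofs.

\section{The symplectic ideal and its standard monomials}\label{s.ideal}

We number the basis $e_1,\ldots,e_n$ of $V$ in such a way that the hyperbolic pairs are adjacent; this differs from \cite{T1} by a permutation. Thus we call $\{2i-1,2i\}$ the $i^{\rm th}$ {\it pair}, write $a'$ for the other element of the pair containing $a$, and put $\e_a=(-1)^{a+1}$. The form is $\la x,y\ra=x^TJy$, where $J_{ab}=\e_a\delta_{a'b}$. The group $\Sp_n$ is closed under transposition.

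Let $X=(x_{ab})$ be an $n\times n$-matrix of indeterminates. The {\it symplectic ideal} $I\subseteq k[X]$ consists of the polynomials that vanish on $\Sp_n$, and $\gr(I)$ is the ideal spanned by their homogeneous components of top degree. The alternating matrices $X^TJX$ and $XJX^T$ have entries
$$g_{ab}=\sum_{l=1}^n\e_lx_{la}x_{l'b}\quad\text{and}\quad\ov g_{ab}=\sum_{l=1}^n\e_lx_{al}x_{bl'}.$$
Let $\mf a$ be the ideal they generate. Since $g_{ab}-J_{ab}$ and $\ov g_{ab}-J_{ab}$ lie in $I$, we have $\mf a\subseteq\gr(I)$. Our aim is to prove equality.

A {\it chain} of length $r$ in a monomial $M$ is a sequence of variables $x_{a_1b_1},\ldots,x_{a_rb_r}$ dividing $M$ with $a_1<\cdots<a_r$ and $b_1<\cdots<b_r$. We call $M$ {\it standard} if
$$a_r\ge2r-1\quad\text{and}\quad b_r\ge2r-1$$
for every chain in $M$. Summing over the factors $x_{ab}$ of $M$, with multiplicity, we define
$$\alpha(M)=\sum(2^a+2^b)\quad\text{and}\quad\beta(M)=\sum ab.$$
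We will use the rearrangement inequality in its strict form. Suppose that two multisets of integers of equal size are paired off. Then the sum of the products is largest only for the pairing in the same order, and smallest only for the pairing in opposite orders. Indeed, $ab+cd>ad+cb$ whenever $a<c$ and $b<d$.

The minor of $X$ with row set $A$ and column set $B$ is denoted by $[A|B]$.

\begin{lem}\label{lem.minor}
If $|A|=|B|=r\ge1$ and $\max A\le2r-2$, then $[A|B]$ is congruent modulo $\mf a$ to a linear combination of minors $[A'|B]$ with $\max A'\ge2r-1$.
\end{lem}

\begin{proof}
In the exterior algebra over $k[X]$ on generators $f_1,\ldots,f_n$ put $\theta_a=\sum_bx_{ab}f_b$ and $\xi_i=\theta_{2i-1}\theta_{2i}$. Then $[A|B]$ is the coefficient of $\prod_{b\in B}f_b$ in $\prod_{a\in A}\theta_a$, both products being taken in increasing order. We have $\sum_i\xi_i=\sum_{b<c}g_{bc}f_bf_c$, and all summands are central of square zero. Exponentiating over $\mb Q$ gives
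$$\prod_{i=1}^m(1+\xi_i)=\prod_{b<c}(1+g_{bc}f_bf_c).$$
This identity has integer coefficients, so it holds over $k$. Its right-hand side is $1$ modulo $\mf a$.

Let $L$ be the set of indices of the pairs contained in $A$ and put $l=|L|$. Multiplying by $\prod_{i\notin L}(1-\xi_i)$ and taking the part of exterior degree $2l$, we get
$$\prod_{i\in L}\xi_i\equiv(-1)^l\sum_{L'}\prod_{i\in L'}\xi_i\pmod{\mf a},$$
where $L'$ runs through the $l$-subsets of $\{1,\ldots,m\}\setminus L$. Now multiply by the $\theta_a$ for the remaining $a\in A$. The term for $L'$ vanishes unless all pairs indexed by $L'$ are disjoint from $A$. But $A$ meets $r-l$ pairs, all of index $\le r-1$. So $l\ge1$, and at most $l-1$ pairs of index $\le r-1$ are disjoint from $A$. Each surviving $L'$ therefore contains an index $\ge r$. Comparing coefficients of $\prod_{b\in B}f_b$ gives the result.
\end{proof}

\begin{lem}\label{lem.span}
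The standard monomials span $k[X]/\mf a$.
\end{lem}

\begin{proof}
Let $M=Nx_{a_1b_1}\cdots x_{a_rb_r}$, where the displayed variables form a chain that violates standardness. Transposition preserves $\mf a$, $\alpha$ and $\beta$, so we may assume that $a_r\le2r-2$. Put $A=\{a_1,\ldots,a_r\}$ and $B=\{b_1,\ldots,b_r\}$. Then $N[A|B]$ equals $M$ plus a combination of monomials with the same $\alpha$ and smaller $\beta$. By Lemma~\ref{lem.minor} it is also congruent to a combination of monomials with larger $\alpha$, because $\sum_{a\in A}2^a<2^{2r-1}$. So modulo $\mf a$ we can rewrite $M$ in terms of monomials of the same degree for which $(\alpha,-\beta)$ is lexicographically larger. This process terminates, as there are only finitely many monomials of each degree.
\end{proof}

An $n\times m$-matrix $P=(p_{ai})$ is called a {\it staircase matrix} if $p_{ai}=0$ whenever $a<2i-1$.

\begin{lem}\label{lem.indep}
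Let $P$ and $Q$ be staircase matrices whose remaining entries are independent indeterminates. Then the polynomials $M(PQ^T)$, $M$ standard, are linearly independent.
\end{lem}

\begin{proof}
We substitute $\sum_ip_{ai}q_{bi}$ for $x_{ab}$. The terms in the expansion of a monomial then correspond to the colourings of its factors by $1,\ldots,m$, a factor $x_{ab}$ of colour $i$ contributing $p_{ai}q_{bi}$.

In a nontrivial linear combination of standard monomials, choose a monomial $M$ that occurs and for which $\beta(M)$ is maximal. Define the {\it depth} of a factor of $M$ as the maximal length of a chain in $M$ ending in it. If $x_{ab}$ has depth $i$, then $a,b\ge2i-1$, so $i\le m$ and $p_{ai}q_{bi}\ne0$. Colouring by depth therefore yields a nonzero monomial $M^\sharp$ in the $p$'s and $q$'s. Two factors of equal depth never form a chain. Hence the factors of any given depth pair off their row and column indices in opposite orders.

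Suppose that a colouring of a monomial $M'$ in our combination also yields $M^\sharp$. For each $i$, the factors of $M'$ of colour $i$ then have the same multisets of row indices and of column indices as the factors of $M$ of depth $i$. By the rearrangement inequality $\beta(M')\ge\beta(M)$, with equality only if these two multisets of factors coincide for every $i$. Equality holds by the choice of $M$, so $M'=M$. Since equal factors have equal depth, the colouring is the one by depth. Thus $M^\sharp$ arises exactly once and does not cancel.
\end{proof}

We call an $n\times m$-matrix $P$ over $k$ {\it Lagrangian} if it has rank $m$ and $P^TJP=0$.

\begin{lem}\label{lem.deform}
Let $f$ be a product of nonzero linear combinations of standard monomials. Then $f(PQ^T)\ne0$ for some Lagrangian matrices $P$ and $Q$.
\end{lem}

\begin{proof}
Let $t$ be an indeterminate and put $D=\diag(t,t,t^2,t^2,\ldots,t^m,t^m)$. Write $f(DXD)=t^cf_0(X)+(\text{higher powers of }t)$ with $f_0\ne0$. The substitution multiplies each monomial by a power of $t$, so $f_0$ is again a product of nonzero combinations of standard monomials. By Lemma~\ref{lem.indep}, and because $k$ is infinite, there are staircase matrices $P_0=(p_{ai})$ and $Q_0=(q_{ai})$ over $k$ such that $f_0(P_0Q_0^T)$ and all $p_{2i-1,i}$ and $q_{2i-1,i}$ are nonzero.

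We replace the zero entries $p_{2i,j}$, $i<j$, of $P_0$ by elements of $tk[t]$, so as to obtain a matrix $P_t$ with $(DP_t)^TJ(DP_t)=0$. The odd rows are left unchanged, so the condition on columns $i<j$ reads
$$p_{2i-1,i}\,p_{2i,j}=-\sum_{l>i}t^{2(l-i)}\big(p_{2l-1,i}\,p_{2l,j}-p_{2l,i}\,p_{2l-1,j}\big).$$
The right-hand side is divisible by $t$ and involves only rows below row $2i$. So these equations can be solved from the bottom row upwards. Construct $Q_t$ from $Q_0$ in the same way. Then $f(DP_tQ_t^TD)$ is a polynomial in $t$ whose coefficient of $t^c$ is $f_0(P_0Q_0^T)\ne0$. Specialise $t$ to a nonzero element of $k$ that is not a root of it, and take $P=DP_t$ and $Q=DQ_t$. Both matrices have rank $m$, since their odd rows form triangular matrices with nonzero diagonal entries.
\end{proof}

A tuple $(A_0,\ldots,A_s)$ with $A_r\in\End_k(\ot^rV)$ is called {\it bisymmetric} if each $A_r$ commutes with the permutations of the tensor factors. We view it as an endomorphism of $T^{\le s}(V)$ and denote the matrix entries of $A_r$ by $a_{i_1\cdots i_r,j_1\cdots j_r}$. We can now prove \cite[Thm.~1]{T1}.

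\begin{thm}\label{thm.ideal}\
\begin{enumerate}[{\rm(i)}]
\item We have $\gr(I)=\mf a$. This ideal is prime, and it is the vanishing ideal of the set $\mc V$ of $n\times n$-matrices $Y$ over $k$ with $Y^TJY=YJY^T=0$.
\item For every $d$, the elements of $I$ of degree $\le d$ are spanned by the products $(g_{ab}-J_{ab})M$ and $(\ov g_{ab}-J_{ab})M$, where $M$ is a monomial of degree $\le d-2$.
\item The enveloping algebra of $\Sp_n$ in $\End_k(T^{\le s}(V))$ consists of the bisymmetric tuples that satisfy, for $2\le r\le s$,
\begin{align}
\sum_l\e_la_{ll'i_3\cdots i_r,j_1\cdots j_r}&=J_{j_1j_2}\,a_{i_3\cdots i_r,j_3\cdots j_r},\label{eq.1}\\
\sum_l\e_la_{i_1\cdots i_r,ll'j_3\cdots j_r}&=J_{i_1i_2}\,a_{i_3\cdots i_r,j_3\cdots j_r}.\label{eq.2}
\end{align}
\end{enumerate}
\end{thm}

\begin{proof}
(i). Let $\mf b$ be the ideal of polynomials that vanish at all $PQ^T$ with $P$ and $Q$ Lagrangian. These matrices lie in $\mc V$, so the vanishing ideal of $\mc V$ lies between $\mf a$ and $\mf b$. By Lemma~\ref{lem.span} every polynomial is congruent modulo $\mf a$ to a combination of standard monomials. Lemma~\ref{lem.deform}, applied to one such combination and to a product of two, now shows that $\mf a=\mf b$ and that this ideal is prime.

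It remains to show that $\gr(I)\subseteq\mf b$. Let $F\in I$ have degree $d$ and top component $f$, and let $P$ and $Q$ be Lagrangian. Completing to symplectic bases, we find $g,h\in\Sp_n$ whose odd columns form $P$ and $Q$. Let $P'$ and $Q'$ be formed by their even columns. For all $z\in k^\times$ the polynomial $F$ vanishes at
$$g\,\diag(z,z^{-1},\ldots,z,z^{-1})\,h^T=zPQ^T+z^{-1}P'Q'^T\in\Sp_n.$$
The coefficient of $z^d$ in the resulting Laurent polynomial is $f(PQ^T)$, so $f(PQ^T)=0$.

(ii). By (i), the top component of a nonzero $F\in I$ is a combination of products $g_{ab}M$ and $\ov g_{ab}M$ with $\deg M=\deg F-2$. Subtract from $F$ the same combination of the $(g_{ab}-J_{ab})M$ and $(\ov g_{ab}-J_{ab})M$, and use induction on the degree.

(iii). A tuple is bisymmetric if and only if $a_{i_1\cdots i_r,j_1\cdots j_r}$ depends only on the monomial $x_{i_1j_1}\cdots x_{i_rj_r}$. So bisymmetric tuples are the same as linear functionals on the space of polynomials of degree $\le s$, and the tuple by which $g\in\Sp_n$ acts is evaluation at $g$. A functional lies in the span of these evaluations if and only if it vanishes on their common kernel, which consists of the elements of $I$ of degree $\le s$. By (ii) this condition amounts to \eqref{eq.1} and \eqref{eq.2}.
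\end{proof}

\begin{rems}
1. The proof shows that the standard monomials form a basis of $k[X]/\gr(I)$, and hence of $k[X]/I$. I am not aware of an earlier statement of this basis. A Gr\"obner basis for the cone over $\Sp_4(\mb C)$ is computed in \cite{Dom}.\\
2. The bound $2r-1$ comes from King's symplectic tableaux \cite{King}. Lemma~\ref{lem.minor} is a special case of the column relation of symplectic straightening; see \cite{Ber}, \cite{Don}, \cite[Lemma~8.1]{Oe} and \cite[\S2]{T2}. It is the only part of that theory that remains here.\\
3. Lemma~\ref{lem.indep} is a case of the theorem of Herzog and Trung \cite{HT} on Gr\"obner bases of determinantal ideals. The idea of replacing the Robinson--Schensted--Knuth correspondence by Dilworth's theorem in such proofs is due to Sturmfels and Sullivant \cite{SS}, and the colouring by depth is Mirsky's \cite{Mi}. Lemma~\ref{lem.deform} is a matrix analogue of the degeneration of the symplectic flag variety to a Schubert variety of type $A$, found by Makedonskyi and Makhlin \cite{MM}.\\
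4. The theorem on infinitesimal invariants \cite[Thm.~2]{T1} is reduced there to the primality of $\gr(I)$. So Theorem~\ref{thm.ideal}(i) also supplies the symplectic input for that result. We do not revisit the reduction.
\end{rems}

\section{Multilinear invariants of the symplectic group}\label{s.invariants}

Let $w\ge0$. To a perfect matching $D$ of $\{1,\ldots,w\}$ we associate the {\it contraction}
$$F(D):z_1\ot\cdots\ot z_w\longmapsto\prod_{\{i<j\}\in D}\la z_i,z_j\ra,$$
which is an $\Sp_n$-invariant linear form on $\ot^wV$.

In this section we write $e_i^+=e_{2i-1}$ and $e_i^-=e_{2i}$, and we order these vectors by
$$e_1^+\prec\cdots\prec e_m^+\prec e_m^-\prec\cdots\prec e_1^-.$$
A {\it word} is a tensor product of basis vectors. Words of equal length are ordered lexicographically from the left. The {\it leading word} of a nonzero linear form on $\ot^wV$ is the first word on which it does not vanish. The {\it weight} of a word, for the diagonal torus of $\Sp_n$, is the vector $\lambda\in\mb Z^m$ in which $\lambda_i$ is the number of letters $e_i^+$ minus the number of letters $e_i^-$. A word is {\it dominant} if the weight of each of its initial segments is a partition, that is, satisfies $\lambda_1\ge\cdots\ge\lambda_m\ge0$.

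\begin{lem}\label{lem.dominant}
The leading word of a nonzero $\Sp_n$-invariant form $f$ on $\ot^wV$ is dominant of weight $0$.
\end{lem}

\begin{proof}
The weight is $0$, because $f$ is invariant under the torus and $k$ is infinite. Let $y$ be an initial segment of the leading word, of length $r$ and weight $\lambda$. The subspace
$$N=\{x\in\ot^rV\mid f(x\ot z)=0\text{ for all }z\in\ot^{w-r}V\}$$
is $\Sp_n$-stable. It contains all words preceding $y$, but not $y$. Let $U$ be the group of elements of $\Sp_n$ that send each basis vector to itself plus a combination of earlier ones. Such an element sends $y$ to itself plus a combination of earlier words. So the image $\ov y$ of $y$ in $(\ot^rV)/N$ is a nonzero $U$-fixed vector of weight $\lambda$.

It is standard that $\lambda$ is then a partition; we recall why. Let $\gamma$ be a simple root and let $u_{\pm\gamma}$ be the usual root homomorphisms, with $u_\gamma(k)\subseteq U$. The element $\sigma=u_\gamma(1)u_{-\gamma}(-1)u_\gamma(1)$ represents the reflection in $\gamma$, and $u_\gamma(-1)\sigma\ov y=u_{-\gamma}(-1)\ov y$. The left-hand side has the nonzero component $\sigma\ov y$ of weight $\lambda-\lambda(\gamma^\vee)\gamma$. The right-hand side involves only weights $\lambda-j\gamma$ with $j\ge0$. So $\lambda(\gamma^\vee)\ge0$, and these numbers are $\lambda_1-\lambda_2,\ldots,\lambda_{m-1}-\lambda_m,\lambda_m$.
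\end{proof}

\begin{lem}\label{lem.realise}
Every dominant word $y=y_1\ot\cdots\ot y_w$ of weight $0$ is the leading word of a linear combination of contractions.
\end{lem}

\begin{proof}
For a partition $\lambda$ with column lengths $c_1,\ldots,c_w$, where $0$ is allowed, put
$$\Lambda(\lambda)=\bigotimes_{j=1}^w{\textstyle\bigwedge^{c_j}}V\quad\text{and}\quad v_\lambda=\bigotimes_{j=1}^w\big(e_1^+\wedge\cdots\wedge e_{c_j}^+\big)\in\Lambda(\lambda).$$
Let $\lambda^r$ be the weight of $y_1\ot\cdots\ot y_r$. We define $\psi_r:\Lambda(\lambda^{r-1})\ot V\to\Lambda(\lambda^r)$ as follows. If $y_r=e_i^+$, then $\lambda^r$ arises from $\lambda^{r-1}$ by adding a box to a column of length $i-1$, and $\psi_r$ wedges the vector from $V$ onto the corresponding factor. If $y_r=e_i^-$, then a box is removed from a column of length $i$, and $\psi_r$ acts on the corresponding factor by
$$(z_1\wedge\cdots\wedge z_i)\ot z\longmapsto\sum_{j=1}^i(-1)^j\la z_j,z\ra\,z_1\wedge\cdots\wedge\widehat{z_j}\wedge\cdots\wedge z_i.$$
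In both cases we have
\begin{equation}\label{eq.step}
\psi_r(v_{\lambda^{r-1}}\ot y_r)=\pm v_{\lambda^r}\quad\text{and}\quad\psi_r(v_{\lambda^{r-1}}\ot z)=0\text{ for basis vectors }z\prec y_r.
\end{equation}
Indeed, in the first case such a $z$ is one of $e_1^+,\ldots,e_{i-1}^+$, and in the second case it is orthogonal to $e_1^+,\ldots,e_i^+$.

Applying $\psi_1,\ldots,\psi_w$ in turn, we obtain a linear map $\psi:\ot^wV\to\Lambda(0)=k$. By \eqref{eq.step} we have $\psi(y)=\pm1$, while an earlier word is killed at the first position where it differs from $y$. So $y$ is the leading word of $\psi$.

By induction on $r$, the first $r$ steps send $z_1\ot\cdots\ot z_r$ to a signed sum of terms in which some of the $z_j$ are paired off by $\la\ ,\ \ra$ and the others are placed in the exterior factors. The signs and the pattern of the terms do not depend on the $z_j$. For $r=w$ all exterior factors have degree $0$, so $\psi$ is a signed sum of contractions.
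\end{proof}

\begin{thm}\label{thm.fft}
The contractions span the space of $\Sp_n$-invariant linear forms on $\ot^wV$. In particular, this space is zero if $w$ is odd.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem.dominant} and \ref{lem.realise}, we can subtract from a nonzero invariant form a combination of contractions in such a way that the difference is zero or has a later leading word. There are only finitely many words of length $w$.
\end{proof}

\begin{rems}
1. Theorem~\ref{thm.fft} is the multilinear case of \cite[Thm.~6.6]{DeCP}.\\
2. Dominant words are oscillating tableaux, which are known to count the invariants in characteristic zero \cite{Su}. The maps $\psi$ are modelled on the light ladders of Elias \cite{El}, which go back to Libedinsky's light leaves; see \cite{Bo} for type $C_2$. Here Lemma~\ref{lem.dominant} shows directly that they span, without a dimension count.
\end{rems}

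\section{The double centraliser theorem}\label{s.double}

For $0\le u,v\le s$, a {\it $(u,v)$-diagram} is a perfect matching $D$ of $u$ upper and $v$ lower points, which we number $1,\ldots,u+v$. Extend $\la\ ,\ \ra$ factorwise to $\ot^uV$. Sending $\varphi$ to the form $y\ot x\mapsto\la y,\varphi(x)\ra$ gives an $\Sp_n$-equivariant isomorphism
\begin{equation}\label{eq.iso}
\Hom_k(\ot^vV,\ot^uV)\cong(\ot^{u+v}V)^*.
\end{equation}
Let $E(D)$ be the map that corresponds to $F(D)$. We regard it as an element of
\begin{equation}\label{eq.sum}
\End_k(T^{\le s}(V))=\bigoplus_{0\le u,v\le s}\Hom_k(\ot^vV,\ot^uV).
\end{equation}
The algebra $\mf B_{\le s}(n)$ of \cite[\S3]{T1} has all these diagrams as a basis, and each $D$ acts on $T^{\le s}(V)$ as $E(D)$, up to a sign that depends on conventions. The $(r,r)$-diagrams span the Brauer algebra $\mf B_r(n)$. Neither the signs nor the rule for multiplying diagrams play a role below.

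Up to sign, the $E(D)$ include the projections onto the summands $\ot^rV$ and the permutations of the factors of each $\ot^rV$. For $2\le r\le s$ they also include the maps $b:\ot^rV\to\ot^{r-2}V$ and $\ov b:\ot^{r-2}V\to\ot^rV$ given by
$$b(z_1\ot z_2\ot x)=\la z_1,z_2\ra x\quad\text{and}\quad\ov b(x)=\sum_l\e_l\,e_l\ot e_{l'}\ot x.$$
Equations \eqref{eq.1} and \eqref{eq.2} are the matrix forms of
\begin{equation}\label{eq.comm}
bA_r=A_{r-2}b\quad\text{and}\quad A_r\ov b=\ov bA_{r-2}.
\end{equation}

\begin{thm}[{\cite[Thm.~3]{T1}}]\label{thm.main}\
\begin{enumerate}[{\rm(i)}]
\item The image of $\mf B_{\le s}(n)$ in $\End_k(T^{\le s}(V))$ is $\End_{\Sp_n}(T^{\le s}(V))$.
\item The enveloping algebra of $\Sp_n$ in $\End_k(T^{\le s}(V))$ is $\End_{\mf B_{\le s}(n)}(T^{\le s}(V))$.
\item For $m\ge s$ the action of $\mf B_{\le s}(n)$ on $T^{\le s}(V)$ is faithful.
\item For $m<s$ the action of $\mf B_s(n)$ on $\ot^sV$ is not faithful.
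\end{enumerate}
\end{thm}

\begin{proof}
(i). Apply Theorem~\ref{thm.fft} to each summand of \eqref{eq.sum}, using \eqref{eq.iso}.

(ii). The enveloping algebra commutes with all $E(D)$, since contractions are invariant. Conversely, suppose that $A$ commutes with all $E(D)$. Commuting with the projections and the permutations, it is a bisymmetric tuple. Commuting with $b$ and $\ov b$, it satisfies \eqref{eq.comm}. So it lies in the enveloping algebra by Theorem~\ref{thm.ideal}(iii).

(iii). By \eqref{eq.iso} and \eqref{eq.sum} it suffices to show that the contractions on $\ot^wV$ are linearly independent for $w\le2s$. A matching $D$ has at most $s\le m$ edges. Form a word by placing $e_{2i-1}$ and $e_{2i}$ at the ends of its $i^{\rm th}$ edge. On this word $F(D)$ takes the value $\pm1$ and all other contractions vanish.

(iv). As $2s>n$, the alternating matrix $(\la z_i,z_j\ra)_{1\le i,j\le2s}$ is singular for all $z_1,\ldots,z_{2s}\in V$, so its Pfaffian is zero. Expanding the Pfaffian gives a relation $\sum_D\pm F(D)=0$, where $D$ runs through all $(s,s)$-diagrams.
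\end{proof}

We also recover the theorem of \cite{DDH} for a single tensor power.

\begin{cor}
The image of $\mf B_s(n)$ and the span of the image of $\Sp_n$ in $\End_k(\ot^sV)$ are each other's centralisers.
\end{cor}

\begin{proof}
One half is contained in Theorem~\ref{thm.main}(i). For the other, let $A_s$ commute with $\mf B_s(n)$. If $s\ge2$, then $b$ is surjective, $\ov b$ is injective and $A_s$ commutes with $\ov bb$. So $A_s$ preserves $\ker b$, and there is an $A_{s-2}$ with $bA_s=A_{s-2}b$. From $A_s\ov bb=\ov bA_{s-2}b$ we get $A_s\ov b=\ov bA_{s-2}$. Moreover, $A_{s-2}$ commutes with $\mf B_{s-2}(n)$, since for an $(s-2,s-2)$-diagram $D$ the map $\id_{V\ot V}\ot E(D)$ commutes with $A_s$ and is intertwined with $E(D)$ by $b$. Continue in this way, and put $A_r=0$ when $s-r$ is odd. The result is a bisymmetric tuple that satisfies \eqref{eq.comm}. By Theorem~\ref{thm.ideal}(iii) it is a linear combination of images of elements of $\Sp_n$, and hence so is $A_s$.
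\end{proof}

\end{document}
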